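\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Primitive Divisors and Hecke Polynomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ross and Xue conjectured that the $j$-th coefficient of the characteristic polynomial of $T_m$ on $S_k(\Gamma_0(N))$ is nonzero once $k\geq 12j+4$. We show that this fails for every odd $j$ and every weight. In fact, we construct nonsquare indices $m$ for which any finite set of odd-numbered coefficients vanishes, in any finite set of weights $k\geq4$ at once, at infinitely many levels. More generally, the normalized traces of the odd powers of $T_m$ can be prescribed freely, subject to a divisibility condition. We rescale the terms of the Eichler--Selberg trace formula one at a time by placing their primitive prime divisors in the level. The cancellation is made exact by a Gauss congruence, a rounding argument, and the theory of linear equations in primes.
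\end{abstract}

\section{Introduction and Statement of Results}

For coprime positive integers $m,N$ and an even weight $k$, the Hecke polynomial of $T_m$ is
\[
\det\bigl(X-T_m\mid S_k(\Gamma_0(N))\bigr)=X^d+c_1(m,N,k)X^{d-1}+\dots+c_d(m,N,k),
\]
where $d=\dim S_k(\Gamma_0(N))$. Since $c_1(m,1,12)=-\tau(m)$, Lehmer's question \cite{Lehmer} on the vanishing of the tau-function is a question about one of these coefficients. In 2006, Rouse \cite[Conjecture 1.5]{Rouse} conjectured that $c_1(m,N,k)\neq0$ whenever $m$ is not a square and $k=12$ or $k\geq16$. He proved this for $m=2$, and Chiriac and Williams \cite{CW} proved it for $m=3$. Rouse also showed that for a fixed nonsquare $m$, only finitely many weights admit a level with $c_1=0$, and that
\begin{equation}\label{eq:rouse}
\#\{N\leq X: \gcd(m,N)=1,\ c_1(m,N,k)=0\text{ for some }k\}\ll_m \frac{X}{\sqrt{\log X}}.
\end{equation}

Later work has turned to the higher coefficients. Clayton, Dai, Ni, Xue, and Zummo \cite{CDNXZ} conjectured that none of them vanishes in level one. For arbitrary level, Ross and Xue \cite[Conjecture 7.1]{RX} conjectured that
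\begin{equation}\label{eq:RX}
c_j(m,N,k)\neq0\qquad\text{if }k=12j\text{ or }k\geq12j+4.
\end{equation}
Very recently, Li \cite{Li} found by a computer search that $c_1(5843,N,12)=0$ for infinitely many $N$. This refutes both Rouse's conjecture and \eqref{eq:RX} at $(j,k)=(1,12)$, but it says nothing about the higher coefficients. Here we decide \eqref{eq:RX} for every odd $j\geq3$ and every weight. Moreover, a single pair $(m,N)$ can be a counterexample for as many $j$ and $k$ as we like.

\begin{theorem}\label{thm:main}
Let $J\geq3$. There are infinitely many nonsquare integers $m$ such that, for infinitely many cubefree $N$ coprime to $m$, we have
\begin{equation}\label{eq:vanish}
c_j(m,N,k)=0\qquad\text{for all odd }j\leq J\text{ and all even }k\text{ with }4\leq k\leq J+1.
\end{equation}
\end{theorem}

In particular, the number of exceptional weights in Rouse's finiteness theorem is unbounded, even at a single level. Although \eqref{eq:vanish} consists of about $J^2/4$ equations, it holds as often as \eqref{eq:rouse} permits.

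\begin{theorem}\label{thm:count}
The integers $m$ in Theorem \ref{thm:main} can be chosen so that the number of $N\leq X$ coprime to $m$ and satisfying \eqref{eq:vanish} is $\asymp_m X/\sqrt{\log X}$ as $X\to\infty$.
\end{theorem}

The restriction to odd $j$ is necessary. Let $\omega(N)$ count the prime factors of $N$, and let $\psi(N)=N\prod_{r\mid N}(1+1/r)$. For fixed $k$ and fixed nonsquare $m$, the traces of odd powers of $T_m$ are $O(2^{\omega(N)})$, while those of even powers have order $\psi(N)$. Newton's identities then give $|c_j|\asymp\psi(N)^{j/2}$ for even $j$ and large $N$ (see \cite{RX}). They also show that for large $N$, the equation $c_3=0$ forces both $\Tr T_m$ and $\Tr T_m^3$ to vanish. We must therefore control several traces at once. Our last theorem, which implies the other two, does this in general.

\begin{theorem}\label{thm:general}
For every $J\geq3$ there is an integer $I\geq1$ with the following property. Choose any multiples $z_{j,k}$ of $I$, for odd $j\leq J$ and even $k$ with $4\leq k\leq J+1$. Then for infinitely many nonsquare $m$, there are a cubefree $N$ coprime to $m$ and an imaginary quadratic field $K$ such that
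\[
\Tr\bigl(T_m^j\mid S_k(\Gamma_0(NN'))\bigr)=2^{\omega(NN')}z_{j,k}\qquad\text{for all such }j,k,
\]
whenever $N'$ is a product of distinct primes which split in $K$ and do not divide $mN$.
\end{theorem}

In Section \ref{sec:prelim}, we put the trace formula into a convenient form. As in \cite{Rouse} and \cite{Li}, we use the prime factors of the level to discard elliptic terms. Li obtains cancellation by searching for a subset of these terms with the right sum. We instead keep a single quadratic field and adjust the hyperbolic terms, which contain no class numbers and occur at every order of magnitude. In Section \ref{sec:elem}, we show that a term can be rescaled on its own if it has a primitive prime divisor, and we prove three elementary lemmas about the sums that can be reached in this way. In Section \ref{sec:index}, we construct indices $m$ with a large supply of primitive divisors. The theorems are proved in Section \ref{sec:proof}.

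\section{Preliminaries}\label{sec:prelim}

Enlarging $J$ if necessary, we assume throughout that $P=J+2$ is prime, and we put
\[
s=(J-1)/2,\qquad A=3P.
\]
The letter $j$ always denotes an odd integer with $1\leq j\leq J$. Vectors in $\R^s$ are indexed by the weights $k=4,6,\dots,J+1$, and $|\cdot|$ is the maximum norm. We write
\[
\bv(y)=\bigl(y^{k-1}\bigr)_k,\qquad \bw(\phi)=\Bigl(\frac{\sin(k-1)\phi}{\sin\phi}\Bigr)_k.
\]
The function $\bw$ is bounded, even, and $\pi$-periodic.

\subsection{The Trace Formula}

Let $h_w(D)$ be the class number of the order of discriminant $D<0$, divided by half its number of units. The Hurwitz class number is $H(|D|)=\sum_f h_w(D/f^2)$, where $f$ runs over the divisors of the conductor of $D$.

\begin{theorem}[Eichler--Selberg; see {\cite[Theorem 2.2]{SV}}]\label{thm:ES}
Let $k\geq4$ be even, and let $n$ be a nonsquare coprime to $N$. The trace of $T_n$ on $S_k(\Gamma_0(N))$ is
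\[
-\frac12\sum_{b^2<4n}\frac{\beta^{k-1}-\bar\beta^{k-1}}{\beta-\bar\beta}\sum_f h_w\Bigl(\frac{b^2-4n}{f^2}\Bigr)\mu_N(b,f,n)
-\sum_{\substack{d\mid n\\ d<\sqrt n}}d^{k-1}\sum_{\substack{c\mid N\\ (c,N/c)\mid n/d-d}}\varphi\bigl((c,N/c)\bigr).
\]
Here $\beta$ is a root of $X^2-bX+n$, the integer $f$ runs over the divisors of the conductor of $b^2-4n$, and with $N_f=\gcd(N,f)$,
\[
\mu_N(b,f,n)=\frac{\psi(N)}{\psi(N/N_f)}\,\#\{y\bmod N: y^2-by+n\equiv0 \bmod NN_f\}.
\]
\end{theorem}

We will apply this to indices of a special shape. Let $Q$ be an odd positive integer, let $p\nmid 6Q$ be prime, and let $t$ be an integer with $0<t<2\sqrt p$. Let $\alpha=\sqrt p\exp(i\theta)$, with $0<\theta<\pi/2$, be a root of $X^2-tX+p$. Put
\[
K=\Q(\alpha),\qquad \eta=\alpha/\bar\alpha,\qquad m_0=Q^2p,\qquad m=m_0^A.
\]
Since $A$ is odd, $m$ is not a square. We assume that
\begin{equation}\label{eq:field}
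\text{the only units of $K$ are $\pm1$, and every prime dividing $Q$ is inert in $K$.}
\end{equation}
For each imaginary quadratic field $K'\neq K$ of discriminant at least $-4m^J$, choose a prime larger than $4m^J$ which splits in $K$ and is inert in $K'$. Let $N_0$ be the least common multiple of these primes.

\begin{definition}
A level $N$ is \emph{admissible} if it is a cubefree multiple of $N_0$, it is coprime to $2m$, and all its prime factors split in $K$. For such $N$, define
\[
\bS_j(N)=-2^{-\omega(N)}\Bigl(\Tr\bigl(T_m^j\mid S_k(\Gamma_0(N))\bigr)\Bigr)_k,\qquad
\Phi_N(y)=\prod_{\substack{r\text{ prime},\ r^2\mid N\\ y\equiv1\bmod r}}\frac{r+1}{2}.
\]
\end{definition}

Here $y$ is a rational number or a power of $\eta$. In the latter case, the congruence may be read modulo either prime of $K$ above $r$, because $\bar\eta=\eta^{-1}$. Let $\nu_j(e)$ be the number of ways to write $e$ as an ordered product of $j$ divisors of $m$. Let $D_j$ be the diagonal matrix with entries $m^{j(k-1)/2}$, and let $\sigma_0$ be the divisor-counting function.

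\begin{proposition}\label{prop:trace}
For admissible $N$, we have
\begin{equation}\label{eq:S}
\bS_j(N)=\sum_{\substack{e\mid m^j\\ e<m^{j/2}}}\Phi_N(m^j/e^2)\,\nu_j(e)\bv(e)+\sum_{\substack{1\leq u\leq Aj\\ u\text{ odd}}}\Phi_N(\eta^u)\,B_{j,u}D_j\bw(u\theta).
\end{equation}
The numbers $B_{j,u}$ do not depend on $N$, the vectors $B_{j,u}D_j\bw(u\theta)$ lie in $\Z^s$, and
\begin{equation}\label{eq:B}
|\sin u\theta|\,L(1,\chi_K)\ll B_{j,u}\ll_J \sigma_0(m)^j(\log m)^2.
\end{equation}
\end{proposition}

\begin{proof}
The Hecke relations give $T_m^j=\sum_g\gamma_j(g)g^{k-1}T_{m^j/g^2}$, where the $\gamma_j(g)$ are nonnegative integers independent of $k$ and $N$, and $\gamma_j(1)=1$. The elements $X_n=\sum_{d\mid n}[n/d^2]$ of the group ring $\Z[\Q^\times]$ satisfy the same relations without the factors $g^{k-1}$. Hence
\begin{equation}\label{eq:groupring}
\sum_g\gamma_j(g)X_{m^j/g^2}=X_m^j=\sum_{e\mid m^j}\nu_j(e)[m^j/e^2].
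\end{equation}
In particular, $\sum_g\gamma_j(g)\leq\sigma_0(m)^j$.

Apply Theorem \ref{thm:ES} with $n=m^j/g^2$. The sum over $c$ is multiplicative in $N$. Its factor at $r$ is $r+1$ if $r^2\mid N$ and $r\mid n/d-d$, and is $2$ otherwise. So this sum equals $2^{\omega(N)}\Phi_N(n/d^2)$. Putting $e=gd$ and using \eqref{eq:groupring}, we obtain the first sum in \eqref{eq:S}.

Next, consider the sum over $b$. If $\Q(\beta)\neq K$, then $X^2-bX+n$ has no root modulo one of the primes dividing $N_0$, and the term vanishes. If $\Q(\beta)=K$, we claim that
\begin{equation}\label{eq:local}
\sum_f h_w\Bigl(\frac{b^2-4n}{f^2}\Bigr)\mu_N(b,f,n)=2^{\omega(N)}\Phi_N(\beta/\bar\beta)H(4n-b^2).
\end{equation}
By the formula for class numbers of orders, the left side is $H(4n-b^2)$ times a product of local factors at the primes $r\mid N$. If $r^v$ exactly divides the conductor, this factor is the average of the $r$-part of $\mu_N$, where the case $r^i\parallel f$ has weight $\varphi(r^{v-i})/r^v$. Also, $v\geq1$ if and only if $\beta/\bar\beta\equiv1\bmod r$. Completing the square, and using that $r$ splits, we find the following values.
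\[
\begin{array}{l|l|c}
\text{case}&r\text{-part of }\mu_N&\text{average}\\ \hline
v=0&2&2\\
v\geq1,\ r\parallel N&1\text{ if }i=0,\quad r+1\text{ if }i\geq1&2\\
v=1,\ r^2\parallel N&r\text{ if }i=0,\quad 2r\text{ if }i=1&r+1\\
v\geq2,\ r^2\parallel N&r\text{ if }i\leq1,\quad r(r+1)\text{ if }i\geq2&r+1
\end{array}
\]
This proves \eqref{eq:local}.

By \eqref{eq:field}, the integers of $K$ of norm $n$ are $\pm\sqrt{n/p^u}\,\alpha^u$ and their conjugates, where $u$ is odd and $p^u\mid n$. Each such $u$ gives two opposite nonzero values of $b$, with equal contributions, and
\[
g^{k-1}\frac{\beta^{k-1}-\bar\beta^{k-1}}{\beta-\bar\beta}=\frac{m^{j(k-1)/2}}{\sqrt n}\cdot\frac{\sin(k-1)u\theta}{\sin u\theta}.
\]
We obtain the second sum in \eqref{eq:S}, with $B_{j,u}=\sum_g\gamma_j(g)H(4n\sin^2u\theta)/\sqrt n$, summed over those $g$ for which $p^u\mid n$. The class numbers here are integers, by \eqref{eq:field}. Finally, \eqref{eq:B} follows from the standard bounds
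\[
\pi^{-1}\sqrt{|D|}\,L(1,\chi_K)\leq H(|D|)\ll\sqrt{|D|}(\log|D|)^2
\]
for discriminants $D$ of orders in $K$.
\end{proof}

\subsection{Results on Primes}

We need two consequences of the theorems of Landau and Page on exceptional zeros; see \cite[Chapter 20]{Davenport} and \cite[Chapter 11]{MV}.

\begin{theorem}\label{thm:page}
There is an absolute constant $c>0$ such that the following are true for large $x$.
\begin{enumerate}
\item There is a prime $r^*=r^*(x)$, tending to infinity with $x$, such that
\[
\pi(y;q,b)=\frac{\operatorname{li}(y)}{\varphi(q)}+O\bigl(x\exp(-c\sqrt{\log x})\bigr)
\]
whenever $x\leq y\leq2x$, $q\leq\exp(c\sqrt{\log x})$, $r^*\nmid q$, and $\gcd(b,q)=1$.
\item With at most one exception, every primitive quadratic character $\chi$ of conductor at most $8x$ satisfies $L(1,\chi)\geq c/\log x$.
\end{enumerate}
\end{theorem}

In part (1), we take $r^*$ to be the largest prime factor of the exceptional conductor if there is one, and any prime larger than $x$ otherwise. We also need the two-variable case of the theorem on linear equations in primes.

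\begin{theorem}[Green--Tao--Ziegler \cite{GT,GTM,GTZ}]\label{thm:GTZ}
Let $\psi_1,\dots,\psi_h\colon\Z^2\to\Z$ be affine forms with fixed, pairwise independent linear parts and with constant terms $O(X)$. Let $\Omega\subset[-X,X]^2$ be a convex set on which they are positive. Then, with $\Lambda$ the von Mangoldt function,
\[
\sum_{\mathbf n\in\Omega\cap\Z^2}\prod_i\Lambda(\psi_i(\mathbf n))=\operatorname{area}(\Omega)\prod_{q\text{ prime}}\beta_q+o(X^2),
\]
uniformly in $\Omega$ and the constant terms. Here $\beta_q$ is $(1-1/q)^{-h}$ times the proportion of points of $\F_q^2$ at which no $\psi_i$ vanishes.
\end{theorem}

\section{Elementary Results}\label{sec:elem}

We call the summands of \eqref{eq:S} the \emph{hyperbolic term} $(j,e)$ and the \emph{elliptic term} $(j,u)$. Their \emph{ratios} are $m^j/e^2$ and $\eta^u$, respectively. The following definition is modeled on the notion of a primitive prime divisor in a Lucas sequence.

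\begin{definition}
Let $r\nmid2m$ be a prime which splits in $K$. We say that $r$ \emph{meets} a term if the ratio of that term is congruent to $1$ mod $r$. It is \emph{primitive} for a term of $\bS_j$ if it meets that term and no other term of $\bS_1,\bS_3,\dots,\bS_j$.
\end{definition}

If $r\nmid N$ is primitive for a term of $\bS_j$, then replacing $N$ by $Nr^2$ multiplies that term by $(r+1)/2$ and changes nothing else in $\bS_1,\bS_3,\dots,\bS_j$. We call this \emph{inserting} $r$. Note that a prime is primitive for at most one term.

\begin{lemma}\label{lem:primitive}
Let $r\nmid2m$ be a prime which splits in $K$. The following are true.
\begin{enumerate}
\item Suppose that $r$ divides no difference of two distinct divisors of $Q^{4A^2J^2}$, and that $\eta$ has order greater than $AJ$ mod $r$. Suppose also that either
\begin{enumerate}
\item[(a)] $e=d^{Aj}$, where $d\mid Q^2$, $d<\sqrt{m_0}$, and $m_0/d^2$ has order $Aj$ mod $r$; or
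\item[(b)] $e=\ell$, where $\ell$ is a prime with $\ell\parallel Q$, and $m^j\equiv\ell^2\bmod r$.
\end{enumerate}
Then $r$ is primitive for the hyperbolic term $(j,e)$. Moreover, every term which $r$ meets is hyperbolic, and its ratio is a positive integral power of $m^j/e^2$.
\item Suppose that $r$ meets no hyperbolic term, and that $\eta$ has odd order $u$ mod $r$, where $Aj-P<u\leq Aj$. Then $r$ is primitive for the elliptic term $(j,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (1), it is clear that $r$ meets $(j,e)$ and meets no elliptic term. Put $y_1=m^j/e^2$. Let $y\equiv1\bmod r$ be the ratio of any hyperbolic term, and let $u$ be the exponent of $p$ in $y$. Then $y^{Aj}/y_1^u\equiv1\bmod r$, and the numerator and denominator of this fraction divide $Q^{4A^2J^2}$. Hence $y^{Aj}=y_1^u$.

In case (a), this gives $y=(m_0/d^2)^u$, so $Aj\mid u$. In case (b), comparing powers of $\ell$ gives $Aj\mid(2Aj-2)u$, and again $Aj\mid u$. Thus $y$ is an integral power of $y_1$, and the exponent is positive because $y,y_1>1$. The terms of $\bS_i$ have $|u|\leq Ai$, so $r$ is primitive.

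In part (2), the terms which $r$ meets are the $(i,u')$ with $u\mid u'$. Since $3u>Aj$ and $u>A(j-2)$, the only one with $i\leq j$ is $(j,u)$.
\end{proof}

Insertions of type (1) change $\bS_j$ only by multiples of $j$: in case (a) we have $r\equiv1\bmod j$, and in case (b) we have $\nu_j(e)=j$. The following version of the Gauss congruence will show that this is no obstacle. For an integer $I$ coprime to $m$ and a class $c\in(\Z/I\Z)^\times$, put
\[
n_j(c)=\sum_{\substack{e\mid m^j,\ e<m^{j/2}\\ e\equiv c\bmod I}}\Phi_N(m^j/e^2)\,\nu_j(e).
\]

\begin{lemma}\label{lem:gauss}
If $j\mid n_i(c)$ for all odd $i<j$ and all $c$, then $j\mid n_j(c)$ for all $c$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\prod_{r^2\mid N}\mathbb P^1(\F_r)$, and let $h$ be the number of factors. A rational number $y$ prime to $N$ acts on $\mathcal P$ by multiplication, with $2^h\Phi_N(y)$ fixed points. Hence $2^hn_j(c)$ counts the sequences $(d_i,\zeta_i)_{i\in\Z/j\Z}$ such that
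\[
d_i\mid m,\qquad \zeta_i\in\mathcal P,\qquad \zeta_{i+1}=(m/d_i^2)\zeta_i,\qquad \prod_i d_i<m^{j/2},\qquad \prod_i d_i\equiv c\bmod I.
\]
For $g\mid j$, the number of these with period dividing $j/g$ is $2^h\sum_{b^g=c}n_{j/g}(b)$. The sequences of exact period $j$ are permuted freely by $\Z/j\Z$. By M\"obius inversion,
\[
2^h\sum_{g\mid j}\mu(g)\sum_{b^g=c}n_{j/g}(b)\equiv0\pmod j.
\]
Since $j$ is odd, the lemma follows.
\end{proof}

Insertions can only enlarge terms, and the hyperbolic terms are positive. We therefore need the elliptic terms to point in every direction. Let
\[
\mathcal U_j=\{Aj-2l:1\leq l\leq s+1\}.
\]
Every $u\in\mathcal U_j$ lies in the range of Lemma \ref{lem:primitive}(2).

\begin{lemma}\label{lem:span}
There is $\delta=\delta(J)>0$ such that the following holds for all $j$ when $|\theta-\pi/P|\leq\delta$. We have $|\sin u\theta|\gg_J1$ for $u\in\mathcal U_j$, and every $\by\in\R^s$ with $|\by|\leq1$ can be written as $\sum_{u\in\mathcal U_j}\lambda_u\bw(u\theta)$ with $1\leq\lambda_u\ll_J1$.
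\end{lemma}

\begin{proof}
At $\theta=\pi/P$, the angles $u\theta$ are congruent mod $\pi$ to $-\phi_l$, where $\phi_l=2\pi l/P$. For odd $\kappa,\kappa'\in[1,J]$, the sum $\sum_{l=1}^{s+1}\sin\kappa\phi_l\sin\kappa'\phi_l$ equals $P/4$ if $\kappa=\kappa'$, and $0$ otherwise. So the $s+1$ vectors $\bw(\phi_l)$ span $\R^s$, and $\sum_l\sin^2\phi_l\,\bw(\phi_l)=0$. For nearby $\theta$, the vectors $\bw(u\theta)$ still span, and the relation among them still has positive coefficients. Add a suitable multiple of this relation to a bounded expression for $\by$.
\end{proof}

Our last lemma applies a rounding argument in the style of Beck and Fiala \cite{BF}, one scale at a time. Fix $C\geq2$. A \emph{frame of scale} $(E,Z)$ is a list of $s$ vectors $\lambda_1\bv(e_1),\dots,\lambda_s\bv(e_s)$ with
\[
Z\leq\lambda_l\leq CZ,\qquad E\leq e_l\leq CE,\qquad e_{l+1}\geq2e_l.
\]

\begin{lemma}\label{lem:round}
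There is an integer $W=W(J,C)$ with the following property. Let $E_i,Z_i>0$ for $i_0\leq i\leq i_1$, with all ratios $E_{i+1}/E_i$ and $Z_{i+1}/Z_i$ in $[1,C]$, and put
\[
\|\by\|_i=\max_k\frac{|y_k|}{Z_iE_i^{k-1}}.
\]
Suppose we are given $W$ frames of each scale $(E_i,Z_i)$, and let $\bc$ be half the sum of all their vectors. If $\|\by-\bc\|_{i_1}\leq1$, then some subcollection of the vectors has a sum $\by'$ with $\|\by-\by'\|_{i_0}\leq sC^{J+1}$.
\end{lemma}

\begin{proof}
Put $C_1=C^{J+1}$. Each vector of scale $i$ has $\|\cdot\|_i\leq C_1$, and $\|\cdot\|_{i-1}\leq C_1\|\cdot\|_i$. After we divide coordinate $k$ by $Z_iE_i^{k-1}$, a frame becomes a matrix with bounded entries, whose determinant is at least $1$ by Vandermonde's formula. So there is $C_2=C_2(J,C)$ such that any $\bb\in\R^s$ is a combination of any one frame of scale $i$, with coefficients of size at most $C_2\|\bb\|_i$. Take $W\geq2sC_1^2C_2$.

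Suppose that $\|\bb\|_i\leq sC_1^2$. Averaging over the $W$ frames, we write $\bb$ as a combination of all the vectors of scale $i$, with coefficients in $[-\frac12,\frac12]$. At a vertex of the polytope of all such expressions, at most $s$ coefficients differ from $\pm\frac12$. Rounding these to $\pm\frac12$ leaves a remainder $\bb'$ with $\|\bb'\|_i\leq sC_1$, and so $\|\bb'\|_{i-1}\leq sC_1^2$.

Start with $\bb=\by-\bc$ and repeat this for $i=i_1,\dots,i_0$. Adding $\bc$ turns the coefficients $\pm\frac12$ into $0$ or $1$.
\end{proof}

\section{Construction of the Index}\label{sec:index}

We first choose $Q$. We then choose $p$ and $t$ so that enough terms have primitive divisors of the sizes we need.

\subsection{The Choice of $Q$}

Put $I_0=(AJ)!$ and $G=4s\bigl((4J+10)(10J)^J+3\bigr)$. For each $j$ and each $g$ with $0\leq g<G$, choose a set $\mathcal L_{j,g}$ of $s+2$ primes larger than $AJ$. We require that these sets be disjoint, and that no prime in their union $\mathcal L$ divide
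\[
V=\prod_j\ \prod_{\substack{\ell,\ell'\in\mathcal L\\ \ell<\ell'}}\bigl(\ell'^{\,4Aj}-\ell^{4Aj}\bigr).
\]
To arrange this, choose the primes one at a time, starting with a large one. Each new prime must avoid a finite set, and must avoid $O_J(1)$ residue classes modulo each earlier prime. Dirichlet's theorem supplies such a prime.

The modulus in Theorem \ref{thm:general} will be
\[
I=I_0^2V^2.
\]
For each $c\in(\Z/I\Z)^\times$, choose a set $\mathcal M_c$ of $I$ primes congruent to $c$ and not in $\mathcal L$. Let $Q_0$ be the product of all the primes chosen so far. Finally, choose distinct primes $q_0,q_1,q_2,q_3$ not dividing $IQ_0$, with $q_0\geq(2q_1q_2q_3)^2$.

All these choices depend only on $J$. From now on, $a$ is a large integer, and implied constants may depend on $J$ and the $z_{j,k}$ but not on $a$. Put
\[
Q=Q_0(q_0q_1q_2q_3)^a,\quad x=4^a,\quad Y=a^{4J+10},\quad R_j=Y^{(10J)^j},\quad L=\lceil a^{1/(4s)}\rceil.
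\]
We will take $x<p\leq2x$, so that $\gcd(m,I)=1$, $\log m\asymp a$, and $\sigma_0(m)\asymp a^4$. Note that
\begin{equation}\label{eq:LG}
L^G\geq a^3R_J.
\end{equation}
Call a prime \emph{bad} if it divides $IQ$, equals $r^*(x)$, or divides a difference of two distinct divisors of $Q^{4A^2J^2}$. Call it \emph{good} otherwise. There are $O(a^8)$ such differences, each with $O(a)$ prime factors, so there are $O(a^9)$ bad primes.

We now single out the divisors which will give frames. Let $i_0=\lceil(\log a)^{2/3}\rceil$, and let $i_1$ be the largest integer with $q_0^{2s(i_1+1)}\leq2^aQ$. Then $i_1\asymp a$, and the choice of $q_0$ gives $2s(i_1+1)\leq\frac74a$. For $i_0\leq i\leq i_1$ and $0\leq l<s$, let $\mathcal D_{j,i,l}$ be the set of integers $d=q_0^{b_0}q_1^{b_1}q_2^{b_2}q_3^{b_3}$ such that
\[
q_0^{2(si+l)}\leq d<q_0^{2(si+l)+1},\qquad i/2\leq b_1,b_2,b_3\leq i,\qquad b_1\equiv j\bmod P.
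\]
Each permitted triple $(b_1,b_2,b_3)$ determines exactly one $b_0$, and $i\leq b_0\leq2s(i+1)$. So these sets are disjoint and have $\gg i^3$ elements each. Their elements divide $Q^2$ and are less than $\sqrt{m_0}$.

For $1\leq b\leq\frac74a$, there are $\asymp b^{j-1}$ ways to write $Ajb$ as a sum of $j$ integers in $[0,2Aa]$. (For the lower bound, choose the first $j-1$ summands within $Ab/(8j)$ of $Ab$.) Therefore
\[
\nu_j(d^{Aj})\asymp i^{4(j-1)}\qquad\text{for }d\in\mathcal D_{j,i,l}.
\]
Suppose that for each $l$ we take some $d\in\mathcal D_{j,i,l}$ and some $r\in[R_j,2R_j]$. Then the $s$ vectors $\frac{r-1}{2}\nu_j(d^{Aj})\bv(d^{Aj})$ form a frame of scale
\begin{equation}\label{eq:scale}
E_i=q_0^{2sAji},\qquad Z_i=\epsilon R_j\,i^{4(j-1)},
\end{equation}
for suitable constants $\epsilon>0$ and $C$ depending only on $J$. Enlarge $C$ so that it also bounds $E_{i+1}/E_i$ and $Z_{i+1}/Z_i$, and let $W$ be given by Lemma \ref{lem:round}. Divide each $\mathcal D_{j,i,l}$ into $W$ \emph{parts}, each with $\gg i^3$ elements.

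\subsection{Prescribed Primes}

The rounding argument leaves an error bounded by a power of $a$. We will remove it one base-$L$ digit at a time, using the next lemma. For $\ell\in\mathcal L_{j,g}$, put $\ba_\ell=\bv(\ell^{2Aj})$. Since $\ell^{2A}\parallel m$, we have $\nu_j(\ell^{2Aj})=1$.

\begin{lemma}\label{lem:digits}
Fix $j$ and $g$. Let $\by\in\{0,\dots,L-1\}^s$, and let $\mathcal E$ be a set of at most $Y$ primes. For large $a$, there are distinct primes $r_\ell\notin\mathcal E$, indexed by $\ell\in\mathcal L_{j,g}$, such that $r_\ell\equiv1\bmod 2I_0$, $r_\ell\asymp L^{G+1}$, and
\begin{equation}\label{eq:digit}
\sum_{\ell}\frac{r_\ell-1}{2}\,\ba_\ell=IL^{G+1}\sum_\ell\ba_\ell+IL^g\by.
\end{equation}
\end{lemma}

\begin{proof}
Write $r_\ell=2I_0x_\ell+1$ and $X=L^{G+1}$. The determinant of any $s$ of the vectors $\ba_\ell$ is $\pm\prod\ell^{6Aj}\prod_{\ell<\ell'}(\ell'^{\,4Aj}-\ell^{4Aj})$. It is nonzero, and any given $\ell$ can be left out, so the $\ba_\ell$ generate a lattice containing $V\Z^s$. Hence \eqref{eq:digit} has an integer solution with
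\[
x_\ell\equiv0\bmod I_0V,\qquad x_\ell=I_0V^2X+O(L^G).
\]
Add to it the general element of the rank two lattice of integer relations among the $\ba_\ell$. The $r_\ell$ become $s+2$ affine forms on $\Z^2$, all of size $\asymp X$ on a square of side $\gg X$. Their linear parts are pairwise independent, because a nonzero relation cannot have two zero entries.

We check the local factors in Theorem \ref{thm:GTZ}. If $q\mid I$, then all the forms are congruent to $1$ mod $q$ at the origin, so $\beta_q>0$. Suppose that $q\nmid I$, so that $q>s+2$. Any $s$ of the vectors $\ba_{\ell'}$ with $\ell'\neq q$ have determinant prime to $q$. By Cramer's rule, for each $\ell$ there is then a relation whose $\ell$-th entry is prime to $q$. So each form vanishes on just one line of $\F_q^2$, and again $\beta_q>0$. Outside a fixed finite set of primes, the linear parts stay pairwise independent mod $q$, and $\beta_q=1+O(q^{-2})$. As $\beta_q>0$ implies $\beta_q\geq q^{-2}$, we get $\prod_q\beta_q\gg1$.

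It follows that \eqref{eq:digit} has $\gg X^2/(\log X)^{s+2}$ solutions in primes. Prescribing one $r_\ell$, or equating two of them, confines the solution to a line. So only $O(XY)$ solutions involve a member of $\mathcal E$ or a repetition. By \eqref{eq:LG}, some solution remains.
\end{proof}

Now choose the following \emph{prescribed primes}, all good and all distinct.
\begin{enumerate}
\item[(P1)] A prime $r_0\equiv-1\bmod 2I$ in $[Y,Y^2]$.
\item[(P2)] For each $j$, $c$, and $\ell\in\mathcal M_c$, a prime congruent to $-1$ mod $2I$ in $[Y,Y^2]$.
\item[(P3)] For each $j$, $g$, and $\by\in\{0,\dots,L-1\}^s$, primes $r_\ell$ as in Lemma \ref{lem:digits}.
\item[(P4)] For each $j$ and $u\in\mathcal U_j$, a list of $O((\log a)^2)$ primes congruent to $1$ mod $2I$ in $[R_j^{1/2},R_j^2]$, such that every number in this interval is within a factor $1+O(1/\log a)$ of a member of the list.
\end{enumerate}
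The primes in (P1), (P2), and (P4) exist by the prime number theorem for a fixed progression, with its classical error term. In total there are $O(a^{1/4})$ prescribed primes, each between $Y$ and $a^{O(1)}$.

\subsection{The Choice of $p$ and $t$}

\begin{proposition}\label{prop:index}
For all large $a$, there are a prime $p\in(x,2x]$ and an integer $t$ such that the following are true.
\begin{enumerate}
\item Condition \eqref{eq:field} holds, $|\theta-\pi/P|\leq\delta$, and $L(1,\chi_K)\gg1/a$.
\item The prime $r_0$ splits in $K$, and it meets every elliptic term and no hyperbolic term.
\item The primes in \textup{(P2)} and \textup{(P3)} satisfy the hypotheses of Lemma \ref{lem:primitive}(1), with $e=\ell$ and $e=\ell^{2Aj}$ respectively. The primes in \textup{(P4)} satisfy those of Lemma \ref{lem:primitive}(2).
\item Each part of each $\mathcal D_{j,i,l}$ contains some $d$ for which a prime $r\in[R_j,2R_j]$ with $r\equiv1\bmod2I$ satisfies the hypotheses of Lemma \ref{lem:primitive}(1), with $e=d^{Aj}$.
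\end{enumerate}
\end{proposition}

\begin{proof}
Let $r\geq Y$ be a good prime. Each of the $O(a^4)$ hyperbolic ratios has the form $p^uy'$, where $u$ is odd, $|u|\leq AJ$, and $y'$ does not involve $p$. So $r$ meets no hyperbolic term unless $p$ lies in one of $O(a^4)$ classes mod $r$. Call the other nonzero classes \emph{safe}. Given $p$ mod $r$, call $t$ mod $r$ \emph{neutral} if $X^2-tX+p$ has two roots in $\F_r$ whose ratio has order greater than $AJ$. There are $r/2+O(1)$ neutral classes. For such $t$, the prime $r$ splits in $K$ and $\eta$ has order greater than $AJ$.

First, we impose congruences on $p$ and $t$.
\begin{itemize}
\item Modulo each prime dividing $Q$, let $t\equiv0$ and let $-p$ be a quadratic nonresidue. These primes are then inert in $K$.
\item Choose $\xi$ with $\xi^2$ safe mod $r_0$. Let $p\equiv\xi(\xi+r_0)$ and $t\equiv2\xi+r_0$ modulo $r_0^3$. Then $t^2-4p\equiv r_0^2\bmod r_0^3$, so $r_0$ splits and $\eta\equiv1\bmod r_0$.
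\item For $r$ in (P2), we have $\gcd(Aj,r-1)=1$. Choose $p$ mod $r$ so that $(Q^2p)^{Aj}\equiv\ell^2$, and choose a neutral $t$.
\item For $r$ in (P3), we have $Aj\mid r-1$. Choose $p$ mod $r$ so that $Q^2p/\ell^4$ has order $Aj$, and choose a neutral $t$.
\item For $r$ in (P4), choose $\zeta\in\F_r^\times$ of order $u$ and $\xi$ with $\zeta\xi^2$ safe. Let $p\equiv\zeta\xi^2$ and $t\equiv(1+\zeta)\xi$. Then $r$ splits and $\eta\equiv\zeta^{\pm1}$.
\end{itemize}
These conditions give (2) and (3). They place $(p,t)$ in a single class modulo an integer $M\leq\exp(O(a^{1/4}\log a))$. The class of $p$ is prime to $M$, and $r^*(x)\nmid M$ for large $a$.

Next, put $t_0=2\sqrt x\cos(\pi/P)$. Choose $(p,t)$ uniformly at random in this class, subject to $p$ being prime and
\[
x<p\leq(1+\delta')x,\qquad t_0<t\leq(1+\delta')t_0.
\]
Here the constant $\delta'>0$ is small enough to ensure that $t<2\sqrt p$ and $|\theta-\pi/P|\leq\delta$. For each $p$ there are $\gg x^{1/3}$ choices of $t$, and only $O(1)$ of them give any specified field $K$. So with probability $1-o(1)$, the field $K$ is not $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$, or the exception in Theorem \ref{thm:page}(2). In that case (1) holds.

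It remains to show that (4) holds with probability $1-o(1)$. Let $\mathcal D$ be a part of $\mathcal D_{j,i,l}$. Let $\mathcal R$ be the set of good primes $r\equiv1\bmod2I$ in $[R_j,2R_j]$ which are not prescribed, so that $\sum_{r\in\mathcal R}1/r\gg1/\log a$. For $r\in\mathcal R$, let $\mathcal A_r$ be the event that $t$ is neutral and that $Q^2p/d^2$ has order $Aj$ mod $r$ for some $d\in\mathcal D$.

By Theorem \ref{thm:page}(1), for distinct $r,r'\in\mathcal R$ the pair $(p,t)$ is equidistributed in $(\Z/rr'\Z)^\times\times\Z/rr'\Z$, with relative error $O(\exp(-a^{1/3}))$. The events $\mathcal A_r$ are therefore pairwise independent up to the same relative error. Since $r$ is good, the numbers $d^2$ with $d\in\mathcal D$ are distinct mod $r$, and so $\Pr(\mathcal A_r)\gg i^3/r$. The expected number of events which occur is thus $\gg i^3/\log a$. By Chebyshev's inequality, the probability that none occurs is
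\[
\ll\frac{\log a}{i^3}+\exp(-a^{1/3}).
\]
Summing over all parts, we see that (4) fails with probability $\ll i_0^{-2}\log a+a\exp(-a^{1/3})=o(1)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $a$ large, and let $p,t$ be given by Proposition \ref{prop:index}. Put $\bz_j=-(z_{j,k})_k\in I\Z^s$. We start from the admissible level $N=N_0r_0^2$ and insert primes in stages $j=1,3,\dots,J$. Stage $j$ will achieve
\begin{equation}\label{eq:goal}
\bS_j(N)=\bz_j,\qquad n_j(c)\equiv0\bmod I_0\quad\text{for all }c.
\end{equation}
Each prime inserted at stage $j$ will be primitive for a term of $\bS_j$, and we insert at most one prime for each term. So $N$ stays admissible, and the results of earlier stages are preserved.

The hyperbolic terms $(j,e)$ which we rescale have $e=\ell$ with $\ell\in\mathcal M_c$, or $e=\ell^{2Aj}$ with $\ell\in\mathcal L_{j,g}$, or $e=d^{Aj}$ with $d\in\mathcal D_{j,i,l}$. As $(j,e)$ runs over all these terms, the real numbers $e^{1/j}$ are distinct. Hence none of their ratios is a power of another. By Lemma \ref{lem:primitive}(1), each of them has $\Phi_N=1$ until its own prime $r$ is inserted. That insertion adds exactly $\frac{r-1}{2}\nu_j(e)\bv(e)$ to $\bS_j$.

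Assume that the stages before $j$ are complete. Stage $j$ has four steps.

\medskip\noindent\emph{Step 1: Congruences.}
By \eqref{eq:goal} for the earlier stages and Lemma \ref{lem:gauss}, every $n_j(c)$ is divisible by $j$. Inserting the prime from (P2) for some $\ell\in\mathcal M_c$ changes $n_j(c)$ by $j(r-1)/2\equiv-j\bmod I$. So with fewer than $I$ insertions for each $c$, we can make every $n_j(c)$ divisible by $I$. The sum of the hyperbolic terms is congruent to $\sum_cn_j(c)\bv(c)$ mod $I$, and every elliptic term is divisible by $(r_0+1)/2$. Thus $\bS_j(N)\in I\Z^s$.

\medskip\noindent\emph{Step 2: The elliptic terms.}
Write $\|\by\|=|D_j^{-1}\by|$. We claim that at this point
\begin{equation}\label{eq:small}
\sum_e\Phi_N(m^j/e^2)\,\nu_j(e)\|\bv(e)\|+\sum_u\Phi_N(\eta^u)B_{j,u}\leq R_j^{1/4}.
\end{equation}
A hyperbolic term with ratio $y$ has $\|\bv(e)\|=y^{-3/2}$. By Lemma \ref{lem:primitive}(1), it is met by at most one inserted prime from each stage. So $\Phi_N(y)\leq a^{O(1)}$, and the terms with $y>\sqrt m$ contribute $o(1)$. The primes in (P2) and (P3) meet only terms with $y\gg m$. The remaining hyperbolic terms therefore have $\Phi_N(y)\leq\prod_{j'<j}2R_{j'}$, where $j'$ runs over odd integers. The elliptic terms are met by $r_0$, and by at most $s+1$ primes from (P4) for each earlier stage. By \eqref{eq:B}, the left side of \eqref{eq:small} is at most
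\[
Y^3\prod_{j'<j}R_{j'}^{J+1}\leq R_j^{1/10+1/75},
\]
which proves the claim.

From each part of each $\mathcal D_{j,i,l}$, take one pair $(d,r)$ as in Proposition \ref{prop:index}(4). The vectors $\frac{r-1}{2}\nu_j(d^{Aj})\bv(d^{Aj})$ lie in $I\Z^s$, and they form $W$ frames of each scale \eqref{eq:scale}. Let $\bc$ be half their sum, and put $Z=Z_{i_1}\asymp R_ja^{4(j-1)}$. Since $E_{i_1}\asymp m^{j/2}$ and the $E_i$ grow geometrically, we have
\[
\|\by\|_{i_1}\asymp\|\by\|/Z,\qquad \|\bc\|\ll Z.
\]
By Lemma \ref{lem:span}, we can write $-\bc=\sum_{u\in\mathcal U_j}\lambda_uD_j\bw(u\theta)$ with all $\lambda_u\asymp Z$.

For $u\in\mathcal U_j$, the current coefficient $B'_u=\Phi_N(\eta^u)B_{j,u}$ satisfies $1/a\ll B'_u\leq R_j^{1/4}$, by \eqref{eq:B} and \eqref{eq:small}. So $2\lambda_u/B'_u$ lies in $[R_j^{1/2},R_j^2]$, and the list in (P4) contains a prime $r$ with
\[
\frac{r+1}{2}B'_u=\lambda_u\bigl(1+O(1/\log a)\bigr).
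\]
Insert one such prime for each $u\in\mathcal U_j$. The numbers $n_j(c)$ are unchanged, $\bS_j(N)$ stays in $I\Z^s$, and now
\begin{equation}\label{eq:near}
\|\bS_j(N)+\bc\|\ll R_j^{1/4}+Z/\log a=o(Z).
\end{equation}

\medskip\noindent\emph{Step 3: Rounding.}
Let $\mathbf1=(1,\dots,1)$, and put
\[
\bb=IL^{G+1}\sum_{g=0}^{G-1}\sum_{\ell\in\mathcal L_{j,g}}\ba_\ell,\qquad
\by=\bz_j-\bS_j(N)-\bb-I\lfloor L^G/2\rfloor\mathbf1.
\]
Apart from $\bS_j(N)$, the vectors in the definition of $\by$ have entries of size $a^{O(1)}$, so their norms $\|\cdot\|$ are $o(1)$. By \eqref{eq:near}, we have $\|\by-\bc\|_{i_1}=o(1)$. Lemma \ref{lem:round} gives a subcollection of the frame vectors whose sum $\by'$ satisfies
\[
|\by-\by'|\ll Z_{i_0}E_{i_0}^J=R_ja^{o(1)}.
\]
Insert the corresponding primes. This adds $\by'$ to $\bS_j(N)$. Both $\by$ and $\by'$ lie in $I\Z^s$, so for the new level, \eqref{eq:LG} gives
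\[
\bz_j-\bS_j(N)=\bb+I\by'',\qquad \by''\in\{0,\dots,L^G-1\}^s.
\]

\medskip\noindent\emph{Step 4: The last digits.}
Write $\by''=\sum_{g=0}^{G-1}L^g\by_g$ with $\by_g\in\{0,\dots,L-1\}^s$. For each $g$, insert the primes from (P3) which belong to $j$, $g$, and $\by_g$. By \eqref{eq:digit}, this adds exactly $\bb+I\by''$, and so $\bS_j(N)=\bz_j$. Every prime inserted in Steps 3 and 4 is congruent to $1$ mod $2I_0$, so each $n_j(c)$ is still divisible by $I_0$. This proves \eqref{eq:goal}.

\medskip
After stage $J$, we have $\bS_j(N)=\bz_j$ for all $j$. If $N'$ is as in the theorem, then $NN'$ is admissible and $\Phi_{NN'}=\Phi_N$, so $\bS_j(NN')=\bz_j$ as well. Different values of $a$ give different indices $m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:count}]
Apply Theorem \ref{thm:general} with all $z_{j,k}=0$. For all but finitely many $N'$, the spaces $S_k(\Gamma_0(NN'))$ have dimension at least $J$. With $c_0=1$, Newton's identities say that
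\[
jc_j=-\sum_{i=1}^{j}c_{j-i}\Tr(T_m^i).
\]
For odd $j\leq J$, each summand contains either the trace of an odd power or an earlier odd-numbered coefficient. By induction, \eqref{eq:vanish} holds at level $NN'$.

The primes allowed to divide $N'$ fill half the reduced residue classes modulo the discriminant of $K$, with finitely many exceptions. By the Landau--Selberg--Delange method \cite[Chapter II.5]{Ten}, there are $\gg_m X/\sqrt{\log X}$ products $NN'\leq X$ for large $X$. The matching upper bound is \eqref{eq:rouse}.
\end{proof}

\begin{remark}
The construction needs $m$ to have many divisors and $N$ to have many square factors, and the examples it produces are enormous. It gives nothing for prime indices, for squarefree levels, or for the even-numbered coefficients in \eqref{eq:RX}. In particular, it has no bearing on the level one conjectures of \cite{Lehmer} and \cite{CDNXZ}.
\end{remark}

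\end{document}
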